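# The convex asymptotic Plateau problem without boundary curvature estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Guan–Spruck–Xiao existence theorem for complete, locally strictly convex hypersurfaces of constant curvature in hyperbolic space. We solve a penalized equation on a flat torus, so no boundary value problem has to be solved. The curvature bound follows from an exact factorization at a maximum of $\kappa_{\max}/\nu^{n+1}$. The same computation gives their global interior curvature estimate with a better constant.

## 1. Introduction

Let $K=\{\kappa\in\mathbb R^n:\kappa_i>0\text{ for all }i\}$. Throughout, $0<\sigma<1$, and $f\in C^\infty(K)\cap C(\overline K)$ is symmetric, concave and homogeneous of degree one, with
$$
f_i:=\partial f/\partial\kappa_i>0\ \text{ in }K,\qquad f=0\ \text{ on }\partial K,\qquad f(1,\dots,1)=1 .
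$$
We use the half-space model $\mathbb H^{n+1}=\{x_{n+1}>0\}$ with metric $\bar g=|dX|^2/x_{n+1}^2$. For the graph of a function $u>0$, oriented upwards, $\kappa=\kappa[u]$ denotes the hyperbolic principal curvatures. We write
$$\nu=\nu^{n+1}=(1+|Du|^2)^{-1/2}$$
for the vertical component of the Euclidean unit normal. We call $u$ *admissible* if $\kappa[u]\in K$ everywhere, that is, if the graph is locally strictly convex.

The main theorem of Guan, Spruck and Xiao [GSX, Theorem 1.3 of the arXiv version] is the following.

**Theorem A.** *Let $\Omega\subset\mathbb R^n$ be a bounded domain satisfying a uniform exterior ball condition. There is an admissible $u\in C^\infty(\Omega)\cap C^{0,1}(\overline\Omega)$ with*
$$f(\kappa[u])=\sigma\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
*Its graph is complete and has asymptotic boundary $\partial\Omega$. Moreover $u^2\in C^{1,1}(\overline\Omega)$ and*
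$$C^{-1}\le\kappa_i\le C,\qquad |Du|+u|D^2u|\le C .$$
*If $\partial\Omega\in C^2$, then $u\in C^1(\overline\Omega)$ and $\sqrt{1+|Du|^2}=1/\sigma$ on $\partial\Omega$.*

Our proof does not need their main technical result, the global interior curvature estimate [GSX, Theorem 1.2]. We nevertheless prove that estimate in the last section, in a stronger form.

**Theorem B.** *Let $\Omega$ be any bounded domain, and let $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ be an admissible solution of (1) with $\nu\ge\nu_0>0$. Then $\kappa_{\max}\le 3\nu/\nu_0^2$.*

If $\nu_0=2a$, then $\nu\le2(\nu-a)$, so $\kappa_{\max}/(\nu-a)\le\frac32a^{-2}$. This implies, for every $b>0$, the bounds of [GSX]:
$$\frac{u^b\kappa_{\max}}{\nu-a}\le 8a^{-5/2}(\sup u)^b,\qquad \kappa_{\max}\le 8a^{-5/2}.$$

### Previous work

The case of Gauss curvature is due to Labourie [La] for $n=2$ and to Rosenberg and Spruck [RS] in all dimensions. For general $f$, the established proof runs through three papers.

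* Guan, Spruck and Szapiel [GSS] solve the Dirichlet problem with $u=\varepsilon$ on $\partial\Omega$. This requires second derivative estimates at the boundary. They pass to the limit when $\sigma^2>1/8$.
* Guan and Spruck [GS] reach all $\sigma\in(0,1)$ on smooth domains. They use one maximum principle for $(\sigma-\nu)/u$ and another for $\kappa_{\max}/(\nu-a)$. The latter splits the indices into classes according to the sign of $\kappa_i-\nu$ and the size of $f_i/f_1$.
* [GSX] extends that computation to $u^b\kappa_{\max}/(\nu-a)$ and applies the existence theorem of [GS] to approximations of $f$.

There are other approaches, by a curvature flow (Xiao [X]), by the Plateau problem for compact hypersurfaces (Smith [Sm]), and by placing the boundary on an equidistant hypersurface (Hong, Li and Zhang [HLZ]). To my knowledge, each also goes through a boundary value problem. Recent work on $H_k$ in the Gårding cones [Lu, MY, W] keeps the Dirichlet approximation and uses test functions $\kappa_{\max}/\nu^N$ with $N>1$.

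### What is new

1. **The approximating problem has no boundary.** We solve $f(\kappa[u])=\Psi(u/\rho_\varepsilon)$ on a torus, where $\rho_\varepsilon$ is a smoothed distance to the complement of $\Omega$. The height bound comes from the extrema of $u/\rho_\varepsilon$, and the gradient bound is then immediate from convexity. The parameter $\varepsilon$ also serves as the homotopy parameter.
2. **The curvature estimate needs no parameters and no splitting of indices.** For the test function $\kappa_{\max}/\nu$, the term $\sum f_i(1+\kappa_i^2)$ cancels exactly, and what remains factors as in (9) below.
3. **Theorem B improves $a^{-5/2}$ to $a^{-2}$.** Its proof also does not presuppose that the weighted curvature attains its maximum.

We use no result from the papers above, only the general facts in Section 2. We do borrow ideas from them: the convexity of $|x|^2+u^2$ and comparison with spheres from [RS, GSS], and the identities for $1/u$ and $\nu/u$ from [GS]. The separate uniqueness and starshapedness theorems of [GSX] are not treated here.

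## 2. Standard facts

**Graphs.** By the formula for a conformal change of metric, $\kappa_i=u\kappa_i^{\rm Eucl}+\nu$. Hence $\kappa[u]$ consists of the eigenvalues of
$$A[u]=\nu\,(I+u\,\gamma\, D^2u\,\gamma)=\tfrac{\nu}{2}\,\gamma\, D^2(|x|^2+u^2)\,\gamma,\qquad \gamma=(I+Du\otimes Du)^{-1/2}. \tag{2}$$
So $u$ is admissible exactly when $D^2(|x|^2+u^2)>0$. If $u\le v$ near a point and $u=v>0$ at that point, then $A[u]\le A[v]$ there.

**The curvature function.** The function $F(A)=f(\text{eigenvalues of }A)$ is smooth, increasing and concave on positive definite matrices [CNS]. At $A=\operatorname{diag}(\kappa)$ with $\kappa_1\ge\dots\ge\kappa_n$, we have
$$F^{ij}=f_i\delta_{ij},\qquad f_1\le\dots\le f_n,\qquad \sum f_i\kappa_i=f .$$
When the $\kappa_i$ are distinct, the formula of Andrews and Gerhardt (see [A, Theorem 5.1]) states that, for symmetric $Z$,
$$D^2F(Z,Z)=\sum_{i,j} f_{ij}Z_{ii}Z_{jj}+\sum_{i\ne j}\frac{f_i-f_j}{\kappa_i-\kappa_j}Z_{ij}^2 .$$
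The first sum and each term of the second are nonpositive. Since $\kappa_1-\kappa_i<\kappa_1$, we get
$$-D^2F(Z,Z)\ge\frac2{\kappa_1}\sum_i(f_i-f_1)Z_{1i}^2. \tag{3}$$
By continuity, (3) also holds for repeated eigenvalues. Finally, since $f=0$ on $\partial K$,
$$\{\kappa\in K: f(\kappa)\ge\sigma,\ \kappa_{\max}\le C\}\ \text{ is a compact subset of }K. \tag{4}$$

We also use three general tools.

**(T1) Regularized distance** [St, Ch. VI, Theorem 2]. Let $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. There is $\delta\in C^\infty(\Omega)$ with $d\le\delta\le C_nd$ and $|D\delta|+\delta|D^2\delta|\le C_n$.

**(T2) Interior regularity** (Evans–Krylov and Schauder; [GT, Chs. 6 and 17]). Let $G(x,u,Du,D^2u)$ be smooth, elliptic, and concave in $D^2u$. Then $C^4$ solutions of $G=0$ are smooth. Solutions whose 2-jets stay in a fixed compact subset of the domain of $G$ satisfy uniform interior $C^k$ bounds for every $k$. The bounds are locally uniform in smooth families of such equations.

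**(T3) Degree theory** [Li]. Let $\mathbb T$ be a closed manifold, and let $\mathcal O\subset C^{4,\alpha}(\mathbb T)$ be bounded and open. Let $G_t$, $t_0\le t\le t_1$, be a smooth family of second order operators, uniformly elliptic on $\overline{\mathcal O}$ and without zeros on $\partial\mathcal O$. Suppose $G_{t_1}$ has exactly one zero in $\mathcal O$, and its linearization there is invertible. Then every $G_t$ has degree $\pm1$, and so has a zero in $\mathcal O$.

## 3. The curvature inequality

Let $\Sigma$ be a smooth admissible graph with induced hyperbolic metric $g$, upward unit normal $\mathbf n$ and second fundamental form $h$. Put $\psi=f(\kappa)$, a smooth function on $\Sigma$, and $L=F^{ij}\nabla_i\nabla_j$.

At a given point, choose an orthonormal frame with $h_{ij}=\kappa_i\delta_{ij}$ and $\kappa_1=\kappa_{\max}$. We write $u_i$, $\psi_{11}$, $h_{ijk}$ and so on for covariant derivatives on $\Sigma$, and set
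$$p_i=u_i/u,\qquad q_i=\nu_i/\nu,\qquad t_i=\kappa_i/\nu .$$
The gradient of $\log x_{n+1}$ in $\mathbb H^{n+1}$ is a unit vector with normal component $\nu$, so $|p|^2=1-\nu^2$.

The weight $\zeta$ in the next lemma is needed only for Theorem B. For Theorem A one may take $\zeta=0$ throughout.

**Lemma 1.** *Let $\zeta$ be smooth. At a local maximum of $\log(\kappa_{\max}/\nu)+\zeta$,*
$$\psi\Big(\kappa_1-\nu-\frac1\nu\Big)+\frac{\psi_{11}}{\kappa_1}+\frac{p\cdot\nabla\psi}{\nu}\le \mathcal Q(\zeta), \tag{5}$$
*where*
$$\mathcal Q(\zeta)=-L\zeta+\sum_i\Big[f_i(2p_iq_i-q_i^2)+(2f_1-f_i)(q_i-\zeta_i)^2\Big].$$
*Moreover, at every point where $\kappa_1\ge1$,*
$$\mathcal Q(0)\le 2\psi\Big(\frac1\nu-\nu\Big). \tag{6}$$

*Proof.* The function $\phi=1/x_{n+1}$ is linear in the hyperboloid model, so $\bar\nabla^2\phi=\phi\,\bar g$. Also $\partial_{\mathbf n}\phi=-\nu\phi$. The Gauss and Weingarten formulas give, on $\Sigma$,
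$$\phi_{ij}=\phi\,(g_{ij}-\nu h_{ij}),\qquad (\nu\phi)_i=\sum_k h_{ik}\phi_k .$$
Since $\phi_i=-\phi p_i$, the second identity says that $q_i=p_i(1-t_i)$. Using the Codazzi equations and $\sum_i f_ih_{iik}=\psi_k$, we also get
$$L\phi=\phi\Big(\sum f_i-\nu\psi\Big),\qquad L(\nu\phi)=\phi\Big(\psi-\nu\sum f_i\kappa_i^2-p\cdot\nabla\psi\Big).$$
With $S=\sum f_i(1+\kappa_i^2)$, the product rule yields
$$L\log\nu=\psi\Big(\nu+\frac1\nu\Big)-\frac{p\cdot\nabla\psi}{\nu}-S+\sum f_i(2p_iq_i-q_i^2). \tag{7}$$

Extend the frame by parallel transport along geodesics from the point. The Gauss, Codazzi and Ricci identities give
$$h_{11ii}=h_{ii11}+(\kappa_1\kappa_i-1)(\kappa_1-\kappa_i).$$
Differentiating $F(h)=\psi$ twice and applying (3) with $Z=\nabla_1h$ gives
$$\sum f_ih_{ii11}\ge\psi_{11}+\frac2{\kappa_1}\sum(f_i-f_1)h_{11i}^2 .$$
Combining these and dropping the positive term $\psi/\kappa_1$, we obtain
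$$L\log h_{11}\ge\psi\kappa_1+\frac{\psi_{11}}{\kappa_1}-S+\sum(f_i-2f_1)\frac{h_{11i}^2}{\kappa_1^2}. \tag{8}$$

We have $h_{11}\le\kappa_{\max}$ nearby, with equality at the point. So the smooth function $\log h_{11}-\log\nu+\zeta$ also has a local maximum there. Hence
$$h_{11i}/\kappa_1=q_i-\zeta_i,\qquad L\log h_{11}-L\log\nu+L\zeta\le0 .$$
When we substitute (7) and (8), the term $S$ cancels and (5) follows.

To prove (6), insert $q_i=p_i(1-t_i)$ into the definition of $\mathcal Q$:
$$\mathcal Q(0)=2\sum_i p_i^2\,(1-t_i)\,\big[f_1+(f_i-f_1)t_i\big]. \tag{9}$$
Each bracket is positive. Since $t_1\ge1$, it is at most $\sum_jf_jt_j=\psi/\nu$. As $1-t_i\le1$ and $|p|^2=1-\nu^2$, we obtain (6). ∎

## 4. A problem on the torus

In this section $\Omega$ is any bounded domain and $\Lambda>0$ is any constant. Fix a smooth function $\Psi$ on $(0,\infty)$ with
$$\Psi=\sigma\ \text{ on }(0,\Lambda],\qquad \Psi'>0\ \text{ on }(\Lambda,\infty),\qquad \lim_{s\to\infty}\Psi(s)/s^2=\infty .$$

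Place $\overline\Omega$ in the interior of a cube and identify opposite faces to obtain a flat torus $\mathbb T$. We regard functions on $\mathbb T$ as periodic functions on $\mathbb R^n$. Fix a smooth nondecreasing $\chi$ with $\chi(s)=1$ for $s\le1$ and $\chi(s)=s$ for $s\ge2$. With $\delta$ from (T1) and $\varepsilon>0$, define
$$\rho_\varepsilon=\varepsilon\chi(\delta/\varepsilon)\ \text{ in }\Omega,\qquad\rho_\varepsilon=\varepsilon\ \text{ in }\mathbb T\setminus\Omega .$$
This function is smooth and positive. It equals $\varepsilon$ where $\delta\le\varepsilon$ and equals $\delta$ where $\delta\ge2\varepsilon$. By (T1),
$$|D\rho_\varepsilon|+\rho_\varepsilon|D^2\rho_\varepsilon|\le\beta, \tag{10}$$
where $\beta$ depends only on $n$. Consider the equation
$$F(A[u])=\Psi(u/\rho_\varepsilon)\quad\text{on }\mathbb T. \tag{11}$$

**Lemma 2.** *There are constants $c,C>0$, independent of $\varepsilon$, such that every smooth admissible solution of (11) satisfies*
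$$c\rho_\varepsilon\le u\le C\rho_\varepsilon,\qquad |Du|\le C,\qquad c\le\kappa_i\le C,\qquad u|D^2u|\le C .$$

*Proof.* Write $\rho=\rho_\varepsilon$.

*Height.* If $u/\rho$ attains its maximum $m$ at a point, then $A[u]\le A[m\rho]\le(1+\beta m^2)I$ there, by (2) and (10). Thus $\Psi(m)\le1+\beta m^2$, which bounds $m$ from above.

If $u/\rho$ attains its minimum $m$ at a point and $\beta m^2<1$, then at that point
$$A[u]\ge A[m\rho]\ge\frac{1-\beta m^2}{\sqrt{1+\beta^2m^2}}\,I .$$
So $\Psi(m)$ is at least this fraction. As $m\to0$ the fraction tends to $1$, while $\Psi(m)=\sigma<1$. This bounds $m$ from below.

*Gradient.* For fixed $x$, the function $y\mapsto u(x+y)^2+|y|^2$ is convex on $\mathbb R^n$. For $|y|=\rho(x)$ we have $\rho(x+y)\le(1+\beta)\rho(x)$, and therefore
$$2u(x)\,Du(x)\cdot y\le u(x+y)^2+|y|^2\le C\rho(x)^2 .$$
Since $u\ge c\rho$, this gives $|Du|\le C$, and hence $\nu\ge c$.

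*Curvature.* Here $\psi$ is the restriction to the graph of $\bar\psi=\Psi(x_{n+1}/\rho(x))$. By (10) and the height bounds,
$$x_{n+1}|D\bar\psi|+x_{n+1}^2|D^2\bar\psi|\le C$$
along the graph. So the hyperbolic gradient and Hessian of $\bar\psi$ are bounded there. It follows that
$$|\nabla\psi|\le C,\qquad |\psi_{11}|=|\bar\nabla^2_{11}\bar\psi+\kappa_1\partial_{\mathbf n}\bar\psi|\le C(1+\kappa_1).$$
The periodic function $\kappa_{\max}/\nu$ attains its maximum. At that point either $\kappa_1<1$, or (5) and (6) with $\zeta=0$ give $\sigma\kappa_1\le\psi\kappa_1\le C$. Hence $\kappa_{\max}\le C$ everywhere. The remaining bounds follow from (4) and (2). ∎

**Lemma 3.** *For every $\varepsilon>0$, equation (11) has a smooth admissible solution.*

*Proof.* Given $\varepsilon_0>0$, choose $\varepsilon_1>\max(\varepsilon_0,\sup\delta)$, so that $\rho_{\varepsilon_1}\equiv\varepsilon_1$. Let $s_*>\Lambda$ be the unique number with $\Psi(s_*)=1$.

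We have $A[u]\le I$ at a maximum of $u$ and $A[u]\ge I$ at a minimum. So for $\varepsilon=\varepsilon_1$, any admissible solution satisfies $\max u\le s_*\varepsilon_1\le\min u$. Thus the horosphere $u\equiv s_*\varepsilon_1$ is the unique admissible solution. The linearized operator there is
$$\frac{s_*\varepsilon_1}{n}\Delta-\frac{\Psi'(s_*)}{\varepsilon_1},$$
which is invertible because $\Psi'(s_*)>0$.

By Lemma 2 and (T2), if $N$ is large, then all admissible $C^{4,\alpha}$ solutions with $\varepsilon_0\le\varepsilon\le\varepsilon_1$ lie in the bounded open set
$$\mathcal O=\{u:\ \|u\|_{C^{4,\alpha}(\mathbb T)}<N,\ \ u>1/N,\ \ A[u]>I/N\}.$$
All functions in $\overline{\mathcal O}$ are admissible, so there are no solutions on $\partial\mathcal O$. Now (T3) gives a solution for $\varepsilon=\varepsilon_0$. ∎

## 5. Proof of Theorem A

Suppose each point of $\partial\Omega$ lies on the boundary of an open ball of radius $r$ disjoint from $\Omega$. Set
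$$R=\frac r{\sqrt{1-\sigma^2}},\qquad \Lambda=\frac{\max(\sigma R,\ \operatorname{diam}\Omega)}{R-r},$$
and let $u_\varepsilon$ be solutions given by Lemma 3 for this $\Lambda$.

**Step 1: the limit.** By Lemma 2, as $\varepsilon\to0$ the functions $u_\varepsilon$ are bounded in $C^1(\mathbb T)$ and their squares are bounded in $C^2(\mathbb T)$. On each compact subset of $\Omega$ we have $\rho_\varepsilon=\delta$ for small $\varepsilon$. By (T2), a subsequence converges uniformly on $\mathbb T$, and smoothly on compact subsets of $\Omega$, to a function $u$ with
$$c\delta\le u\le C\delta,\qquad f(\kappa[u])=\Psi(u/\delta)\ge\sigma\quad\text{in }\Omega .$$
The limit satisfies $u\in C^{0,1}(\overline\Omega)$, $u^2\in C^{1,1}(\overline\Omega)$, $c\le\kappa_i\le C$ and $|Du|+u|D^2u|\le C$.

Since $u>0$ in $\Omega$ and $u=0$ on $\partial\Omega$, the graph over $\Omega$ has asymptotic boundary $\partial\Omega$. It is closed in $\mathbb H^{n+1}$ and therefore complete.

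**Step 2: the penalty vanishes.** We show that $u\le\Lambda d$. Since $d\le\delta$, this gives $\Psi(u/\delta)=\sigma$ and proves (1).

Let $B_r(z)$ be an exterior ball, and consider the compact set
$$U=\{(x,t):x\in\overline\Omega,\ 0\le t\le u(x)\}.$$
Fix $0<\tau<\sigma$. Let $\mathcal B_s\subset\mathbb R^{n+1}$ be the closed Euclidean ball with centre $(z,\tau s)$ and radius $s$. The part of its lower hemisphere in $\mathbb H^{n+1}$ is a graph with $A=\tau I$.

For small $s$, the ball $\mathcal B_s$ misses $U$. Suppose it first meets $U$ at some $s<r/\sqrt{1-\tau^2}$. Then $\mathcal B_s\cap\{x_{n+1}=0\}$ lies in $B_r(z)$, so the contact point has positive height. At that point the ball touches the graph of $u$ from above. Hence $A[u]\le\tau I$ there, which contradicts $f\ge\sigma$.

Letting $s\uparrow r/\sqrt{1-\tau^2}$ and then $\tau\uparrow\sigma$, we find that the open ball with centre $(z,\sigma R)$ and radius $R$ misses $U$.

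Given $x\in\Omega$ with $d=d(x)<R-r$, take the exterior ball at a nearest boundary point. Then $r\le|x-z|\le r+d<R$, so
$$u(x)\le H(d):=\sigma R-\sqrt{R^2-(r+d)^2}. \tag{12}$$
The function $H$ is convex, with $H(0)=0$ and $H(R-r)=\sigma R$. Therefore $u(x)\le\Lambda d(x)$.

If instead $d(x)\ge R-r$, we use that $y\mapsto u(y)^2+|y-x|^2$ has positive Hessian in $\Omega$ and so takes its maximum on $\partial\Omega$. This gives $u(x)\le\operatorname{diam}\Omega\le\Lambda d(x)$.

**Step 3: the boundary angle.** Suppose $\partial\Omega\in C^2$. Then $\Omega$ has interior tangent balls $B_{r'}(z)$ of a fixed radius $r'$. For $\sigma<\tau<1$, the caps
$$v_s=\sqrt{s^2-|x-z|^2}-\tau s,\qquad |x-z|\le s\sqrt{1-\tau^2}<r',$$
have $A[v_s]=\tau I$, and they lie below $u$ for small $s$. At a first contact we would have $A[u]\ge\tau I$, contradicting (1). So they all lie below $u$. Passing to the limit as before, with $R'=r'/\sqrt{1-\sigma^2}$, we get
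$$u\ge\sqrt{R'^2-(r'-d)^2}-\sigma R'\qquad\text{where }d<r' .$$
Together with (12), this shows that $u/d\to\mu:=\sqrt{1-\sigma^2}/\sigma$ uniformly as $d\to0$.

Let $x_k\in\Omega$ tend to $x_0\in\partial\Omega$. Put $d_k=d(x_k)$, and let $e$ be the inner unit normal at $x_0$. The functions $y\mapsto u(x_k+d_ky)/d_k$ are bounded in $C^2(\{|y|\le\frac12\})$ by Step 1. Since $d$ is $C^1$ up to the boundary near $\partial\Omega$, they converge uniformly to $\mu(1+e\cdot y)$. Hence they converge in $C^1$, and $Du(x_k)\to\mu e$.

Thus $u\in C^1(\overline\Omega)$, and $\sqrt{1+|Du|^2}=\sqrt{1+\mu^2}=1/\sigma$ on $\partial\Omega$. This proves Theorem A. ∎

## 6. Proof of Theorem B

Now $\psi\equiv\sigma$. We first show that the curvature is bounded, using a Pogorelov-type cutoff (compare [SUW, SS]), and then find the explicit constant. Step 1 can be skipped if the curvature is already known to be bounded.

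**Step 1: the curvature is bounded.** Constants in this step depend only on $n$, $\sigma$ and $\nu_0$. Fix $x_0\in\Omega$. Horizontal translations and dilations preserve $\kappa$ and $\nu$, so we may assume
$$x_0+u(x_0)Du(x_0)=0,\qquad |x_0|^2+u(x_0)^2=1 .$$
Extended by zero, $u$ is Lipschitz on $\mathbb R^n$ with constant $M=1/\nu_0$.

The continuous function $P=|x|^2+u^2$ has a local supporting affine function at every point. In $\Omega$ this holds by admissibility. Outside $\Omega$ it holds because $P\ge|x|^2$ everywhere, with equality at such points. So $P$ is convex on $\mathbb R^n$. Since $DP(x_0)=0$, we have $P\ge1$.

Put $\lambda=M/\sqrt{1+M^2}$ and $\theta=\sqrt{1+\nu_0^2/2}$. Then $u\ge\sqrt{1-\lambda^2}$ on $\overline B_\lambda(0)$, and the Lipschitz bound gives
$$u\ge\sqrt{1-\lambda^2}-M(\theta-\lambda)=\sqrt{1+M^2}-M\theta>0\quad\text{on }\overline B_\theta(0). \tag{13}$$

Let $\ell=(\theta^2-|X|^2)/x_{n+1}$. By (13), the set $\Sigma\cap\{\ell\ge0\}$ is compact, and $\ell+|\bar\nabla\ell|\le C$ on it. At the point above $x_0$ we have $\ell\ge\nu_0^2/2$. Like $\phi$, the function $\ell$ is linear in the hyperboloid model, so
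$$L\ell=\ell\sum f_i+\sigma\,\partial_{\mathbf n}\ell .$$

Consider a maximum point of $\ell^4\kappa_{\max}/\nu$ on $\Sigma\cap\{\ell\ge0\}$. There $\ell>0$, and we claim that $\ell\kappa_1\le C$. We may assume $\kappa_1\ge1$. For $\zeta=4\log\ell$,
$$-L\zeta\le \frac C\ell+\sum f_i\Big(\frac{\zeta_i^2}4-4\Big),$$
so (5) gives
$$\sigma\kappa_1\le\frac C\ell+\sum f_iE_i+2f_1\sum(q_i-\zeta_i)^2,\qquad E_i=2p_iq_i-q_i^2-(q_i-\zeta_i)^2+\frac{\zeta_i^2}4-4 .$$
Since $2p_iq_i\le2+\frac12q_i^2$ and $\frac14\zeta_i^2\le\frac12q_i^2+\frac12(q_i-\zeta_i)^2$, each $E_i$ is negative. Hence $f_iE_i\le f_1E_i$. After this replacement the terms $q_i^2$ cancel, leaving
$$\sigma\kappa_1\le\frac C\ell+f_1\sum\Big(2p_iq_i-2q_i\zeta_i+\frac54\zeta_i^2\Big)\le\frac C\ell+\frac C{\kappa_1\ell^2}.$$
The last step uses $f_1\le\sigma/\kappa_1$, $|q|\le C\kappa_1$ and $|\nabla\zeta|\le C/\ell$. This proves the claim.

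It follows that $\ell^4\kappa_{\max}/\nu\le C$ on $\Sigma\cap\{\ell\ge0\}$. In particular $\kappa_{\max}(x_0)\le C$, with $C$ independent of $x_0$.

**Step 2: the constant.** By Step 1 and (4), $\kappa$ stays in a compact subset of $K$. So $f_i$, $q_i$ and
$$L\log u=\sum f_i(p_i^2-1)+\sigma\nu$$
are bounded on $\Sigma$. For $0<b\le1$ we therefore have $\mathcal Q(b\log u)\le\mathcal Q(0)+Cb$, with $C$ independent of $b$.

The function $u^b\kappa_{\max}/\nu$ tends to zero at $\partial\Omega$, so it has an interior maximum. There either $\kappa_1<1$, or (5) and (6) give $\kappa_1\le3/\nu+Cb$. In both cases
$$u^b\,\frac{\kappa_{\max}}\nu\le(\sup u)^b\Big(\frac3{\nu_0^2}+Cb\Big)\quad\text{in }\Omega .$$
Letting $b\to0$ proves Theorem B. ∎
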